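\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\def\R{{\mathbb R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\W{{\mathbb W}}
\def\one{{\bf 1}}
\def\sL{\mathscr{L}}
\def\sQ{\mathscr{Q}}
\def\sP{\mathscr{P}}
\def\sN{\mathscr{N}}
\def\sF{\mathscr{F}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}

\title{A short proof for branching Brownian motion\\ seen from its tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A\"id\'ekon, Berestycki, Brunet and Shi proved that the extremal process of branching Brownian motion converges to a decorated Poisson point process, and they constructed the decoration from the limit of the backward path of the extremal particle. We give a short proof of their full result. The backward path and its proposed limit are both mixtures of the same weighted Brownian bridges, so their initial parts can be exchanged when they meet, and Harris' inequality shows that they do meet. A Cameron--Martin shift then disposes of the distant relatives of the extremal particle. The proof needs no localization of paths and no barrier estimate. Its only asymptotic inputs on the branching process are the classical theorems on the position of the extremal particle and on the derivative martingale.
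\end{abstract}

\section{Introduction}

The study of the extremes of branching Brownian motion rests on the works of McKean \cite{mckean}, Bramson \cite{bramson} and Lalley and Sellke \cite{LS}. The last of these ends with the conjecture that the whole cloud of particles, seen from its tip, has a limit in law. The conjecture was proved, and the limit described, by A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS} and independently by Arguin, Bovier and Kistler \cite{ABK3}.

We use the normalization of \cite{ABBS}. Particles move independently as Brownian motions with drift $2$ and variance $\sigma^2=2$, and each one splits in two at rate $1$. Under $\P_x$ there is one initial particle, located at $x$, and $\P:=\P_0$. Let $X_1(t)\le\dots\le X_{N(t)}(t)$ be the positions at time $t$, let $(\sF_t)$ be the natural filtration, and put
$$
\sN(t):=\sum_{i\le N(t)}\delta_{X_i(t)},\qquad
Z(t):=\sum_{i\le N(t)}X_i(t)\ee^{-X_i(t)},\qquad
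G_t(x):=\P(X_1(t)\le x).
$$
With these parameters $\E[\sum_i\ee^{-X_i(t)}]=1$, and therefore
\begin{equation}\label{first-moment}
G_t(x)\le\E\big[\sN(t)((-\infty,x])\big]\le\ee^x .
\end{equation}

The results of \cite{ABBS} are stated in terms of objects $m_t$, $W$, $C$ and $Z$ which come from two classical theorems. As in \cite{ABBS}, these two theorems are taken as known.

\begin{fact}[Bramson \cite{bramson}]\label{f:bramson}
Let $m_t:=\frac32\log t+C_B$, where $C_B$ is a fixed constant. Then $X_1(t)-m_t$ converges in law to a real random variable $W$. Its distribution function $w$ is continuous, and for some $C>0$,
\begin{equation}\label{tail}
w(x)\sim C|x|\ee^x,\qquad x\to-\infty .
\end{equation}
\end{fact}

\begin{fact}[Lalley and Sellke \cite{LS}]\label{f:LS}
Almost surely, $X_1(t)\to+\infty$ and $Z(t)$ converges to a limit $Z\in(0,\infty)$.
\end{fact}

The purpose of this paper is to give a short route from these two facts to the complete description of the tip found in \cite{ABBS}.

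\section{Main results}\label{s:main}

Point measures belong to the space of Radon measures on $\R$, with the vague topology. For such a measure $\nu$ we write $\langle f,\nu\rangle:=\int f\d\nu$, we denote by $\min\nu$ its leftmost atom, and $\nu+y$ is $\nu$ with every atom moved by $y$. Paths belong to $C(\R_+,\R)$, with the topology of locally uniform convergence; a path defined on $[0,t]$ is kept constant after time $t$. The first three statements below are those of \cite{ABBS}, and carry the same numbers there.

Let $\sP$ be a Poisson point measure on $\R$ with intensity $\ee^x\d x$. Given $\sP$, let $(\sQ^{(x)})_{x\in\sP}$ be independent copies of the point measure $\sQ$ defined in \eqref{def-Q} below. Set
$$
\sL:=\sum_{x\in\sP}\ \sum_{y\in\sQ^{(x)}}\delta_{x+y},
\qquad
\bar\sN(t):=\sN(t)-m_t+\log(CZ).
$$

\begin{theorem}\label{t:extremal}
The pair $(\bar\sN(t),Z(t))$ converges in law, as $t\to\infty$, to $(\sL,Z)$, with $\sL$ independent of $Z$.
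\end{theorem}

\begin{corollary}\label{c:tip}
The measure $\sN(t)-X_1(t)$ converges in law to $\sL-\min\sL$. This limit is built like $\sL$, with $\sP$ replaced by the sum of $\delta_0$ and a measure which, given a standard exponential variable ${\bf e}$, is Poisson on $\R_+$ with intensity ${\bf e}\,\ee^x\d x$.
\end{corollary}

We turn to the decoration. Let $X_{1,t}(s)$ be the position at time $s$ of the ancestor of the particle which is leftmost at time $t$. The \emph{backward path} is
$$
Y_t(v):=X_{1,t}(t-v)-X_1(t),\qquad v\in[0,t].
$$
Note that $Y_t(t)=-X_1(t)$. Let $\tau_1(t)>\tau_2(t)>\cdots$ be the branching times on this ancestral line. The subtree which leaves the line at time $\tau_i(t)$ has some particles at time $t$; call $\sN_i(t)$ the point measure of their positions relative to $X_1(t)$. The close relatives of the leftmost particle are recorded by
$$
\sQ(t,\zeta):=\delta_0+\sum_{i:\ t-\tau_i(t)<\zeta}\sN_i(t).
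$$

To describe the limit, take a standard Brownian motion $B$, with hitting times $T_b$, and an independent three-dimensional Bessel process $R$ started at $0$. For $b>0$ let
$$
\Gamma^{(b)}_v:=
\begin{cases}
B_v,& v\le T_b,\\
b-R_{v-T_b},& v\ge T_b.
\end{cases}
$$
For a path $\omega$ and $t\in[0,\infty]$ let
$$
A_t(\omega):=2\int_0^tG_v(-\omega(v))\d v .
$$
Since each $G_v$ is a distribution function, \emph{$A_t$ is a non-increasing function of the path}. This is the property on which the proof turns. The law of the limiting path $Y$ is defined by
\begin{equation}\label{def-Y}
\E[F(Y)]:=\frac1{c_1}\int_0^\infty\E\Big[F(-\sigma\Gamma^{(b)})\,\ee^{-A_\infty(-\sigma\Gamma^{(b)})}\Big]\d b ,
\end{equation}
where $c_1$ is the value of the integral for $F\equiv1$. The variable $b$ represents $-\sigma^{-1}\inf Y$.

Given a path $\omega$, let $\Pi^\omega$ be a Poisson process of pairs $(v,\nu)$, with $v$ in the time interval of $\omega$ and $\nu$ a point measure, with intensity
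$$
2\d v\ \P_{\omega(v)}\big(\sN(v)\in\mathrm{d}\nu,\ X_1(v)>0\big).
$$
In words, times $v$ occur at rate $2(1-G_v(-\omega(v)))$. At each of them a branching Brownian motion is started from $\omega(v)$, run for a time $v$, and conditioned to end in $(0,\infty)$. Sample $Y$, then $\Pi^Y$, and set
\begin{equation}\label{def-Q}
\sQ_\zeta:=\delta_0+\sum_{(v,\nu)\in\Pi^Y,\ v<\zeta}\nu,
\qquad \sQ:=\sQ_\infty .
\end{equation}
The main theorem of \cite{ABBS} reads as follows.

\begin{theorem}\label{t:decoration}
In the sense of convergence in law of the triple,
$$
\lim_{\zeta\to\infty}\lim_{t\to\infty}\big(Y_t,\ \sQ(t,\zeta),\ X_1(t)-m_t\big)=(Y,\ \sQ,\ W),
$$
with $W$ independent of $(Y,\sQ)$. The same $\sQ$ is the decoration in Theorem \ref{t:extremal}.
\end{theorem}

The proof gives a little more: on bounded time intervals, the convergence of the first two coordinates as $t\to\infty$ and their independence from the third hold in total variation. See \eqref{TV}.

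We use three propositions. Throughout, $S$ denotes a Brownian motion started at $0$, with variance $\sigma^2=2$ and no drift. If $\beta$ is its bridge from $0$ to $y$ of length $t$, the \emph{weighted bridge} $\mu_{t,y}$ is the probability measure given by
$$
\mu_{t,y}(F):=\E\big[F(\beta)\ee^{-A_t(\beta)}\big]\big/\,\E\big[\ee^{-A_t(\beta)}\big].
$$
The first proposition is an exact formula. It is a time-reversed form of \cite[Theorem 2.4]{ABBS}.

\begin{proposition}\label{p:spine}
For $t>0$ and measurable $F\ge0$,
\begin{equation}\label{spine}
\E[F(Y_t)]=\E\big[\ee^{-S_t-A_t(S)}F(S|_{[0,t]})\big].
\end{equation}
In particular, given $X_1(t)=-y$, the path $Y_t$ has law $\mu_{t,y}$. Given $Y_t$, the family of pairs $(t-\tau_i(t),\sN_i(t))$ is distributed as $\Pi^{Y_t}$.
\end{proposition}

The second one concerns the limit objects only.

\begin{proposition}\label{p:Y}
We have $0<c_1<\infty$, so that $Y$ is well defined. Moreover:
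\begin{itemize}
\item[\rm(i)] almost surely, $v^{1/3}<Y(v)<v^{2/3}$ for all large $v$, and $\sQ$ is locally finite;
\item[\rm(ii)] if $S$ is independent of $Y$, then almost surely $S_v>Y(v)$ for arbitrarily large $v$;
\item[\rm(iii)] for every $t>0$, given $Y(t)=y$, the path $Y|_{[0,t]}$ has law $\mu_{t,y}$.
\end{itemize}
\end{proposition}

The third one controls the particles left out of $\sQ(t,\zeta)$. Consider the event that a distant relative of the leftmost particle lies within distance $K$ of it:
$$
D_t(\zeta,K):=\big\{\exists i:\ t-\tau_i(t)\ge\zeta,\ \min\sN_i(t)\le K\big\}.
$$

\begin{proposition}\label{p:distant}
For all $z\in\R$ and $K>0$,
$$
\limsup_{\zeta\to\infty}\limsup_{t\to\infty}\P\big(X_1(t)\le m_t+z,\ D_t(\zeta,K)\big)\le w(z)-\ee^{-K}w(z+K).
$$
\end{proposition}

By \eqref{tail}, the right-hand side is $o(w(z))$ as $z\to-\infty$. Thus a leftmost particle which is far ahead of its usual position has only close relatives around it.

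Section \ref{s:discussion} compares the proof with earlier ones. Propositions \ref{p:spine} and \ref{p:Y} are proved in Sections \ref{s:spine} and \ref{s:Y}. Section \ref{s:coupling} contains the coupling which gives the convergence in Theorem \ref{t:decoration}. Proposition \ref{p:distant} is proved in Section \ref{s:distant}. Section \ref{s:extremal} deduces Theorem \ref{t:extremal}, and with it the last sentence of Theorem \ref{t:decoration}.

\section{Related results and discussion}\label{s:discussion}

The proof in \cite{ABBS} also starts from \eqref{spine}. It then finds the exact asymptotics of a Brownian bridge expectation of order $1/t$. This calls for the localization of extremal paths, first obtained by Arguin, Bovier and Kistler \cite{ABK1}, for a uniform tail bound on $G_t$, and for decompositions into Brownian meanders. To reach Theorem \ref{t:extremal}, it further uses stopping lines and the theorem of \cite{ABK1} that extremal particles do not branch at intermediate times. None of these steps appears here. We compare two probability measures directly, so the normalizing constant of $\mu_{t,y}$ is never estimated. Even the coefficient $\frac32$ plays no part: we use only that $m_t=O(\log t)$ and $m_{t+r}-m_t\to0$.

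The approach of Arguin, Bovier and Kistler \cite{ABK3}, like that of Brunet and Derrida \cite{BD}, goes through Bramson's analysis of the F-KPP equation with general initial data. In \cite{ABK3} the decoration is obtained as a limit under a conditioning of vanishing probability, without the path $Y$. Fact \ref{f:bramson} involves the Heaviside initial condition only. Gou\'er\'e \cite{gouere} surveys both \cite{ABBS} and \cite{ABK3}.

Cortines, Hartung and Louidor \cite{CHL} study the decoration through the backward path, by means of barrier estimates for a decorated random walk. Building on this, Hartung, Louidor and Wu \cite{HLW} obtain a representation whose backbone is asymptotically a Bessel process, but whose law is not explicit. The closest short argument is due to Berestycki, Brunet, Cortines and Mallein \cite{BBCM}. They use a formula equivalent to Proposition \ref{p:spine} to treat an extremal particle conditioned to travel at a supercritical speed. There the backward construction is conditioned on an event of positive probability. They show that this probability is zero at the critical speed, which is the case treated here.

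The tools below are classical. Exchanging two paths at a meeting time is the device of Doeblin's coupling and of Karlin and McGregor \cite{KM}. The joint use of resampling and monotonicity is familiar from Brownian line ensembles \cite{CH}, and correlation inequalities are used by Biskup and Louidor \cite{BL} for the cluster law of the planar Gaussian free field. Cameron--Martin shifts are a standard way to move a boundary. The measure $\W$ of Section \ref{s:Y} is, up to scaling, one half of the $\sigma$-finite measure of Najnudel, Roynette and Yor \cite[Chapter 1]{NRY}, and the product structure which we derive for it belongs to their theory. The final passage from a tail estimate to a limit law is the argument of Lalley and Sellke \cite{LS}, in the form used for branching random walks by A\"id\'ekon \cite{aidekon} and Madaule \cite{madaule}. What we believe to be new is the way Sections \ref{s:coupling} and \ref{s:distant} use these tools to replace all the sharp estimates.

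\section{Proof of Proposition \ref{p:spine}}\label{s:spine}

We recall the many-to-one formula. Under a probability $\Q$, let a marked particle $\Xi$, the spine, follow a driftless Brownian motion $\xi$ of variance $2$ started at $0$. At rate $2$, let it give birth to independent ordinary branching Brownian motions.

\begin{fact}[Chauvin and Rouault \cite{CR}]\label{f:spine}
If $\Psi_i\ge0$ is a measurable function of the history of the process up to time $t$ and of a marked particle $i$ alive at time $t$, then
$\E[\sum_{i\le N(t)}\Psi_i]=\E_\Q[\ee^{\xi(t)}\Psi_\Xi]$.
\end{fact}

Under $\Q$, the process $S_v:=\xi(t-v)-\xi(t)$, $v\le t$, is a Brownian motion of variance $2$, and $\xi(t)=-S_t$. To a subtree born at time $t-v$ attach the pair $(v,\nu)$, where $\nu$ lists its positions at time $t$ relative to $\xi(t)$. Given $S$, these pairs form a Poisson process with intensity $2\d v\,\P_{S_v}(\sN(v)\in\mathrm{d}\nu)$.

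The spine is strictly to the left of all other particles exactly when no pair has $\min\nu\le0$. Given $S$, this event has probability $\ee^{-A_t(S)}$. It is independent of the pairs with $\min\nu>0$, and these form $\Pi^S$. Since the leftmost particle is almost surely unique, Fact \ref{f:spine} gives, for measurable $F\ge0$,
$$
\E\Big[F\big(Y_t,\{(t-\tau_i(t),\sN_i(t))\}_i\big)\Big]=\E\Big[\ee^{-S_t-A_t(S)}F(S,\Pi^S)\Big].
$$
This proves \eqref{spine} and the last assertion. The factor $\ee^{-S_t}$ depends only on the endpoint, so the law of $Y_t$ given $Y_t(t)=y$ is $\mu_{t,y}$. \hfill$\Box$

\section{Properties of the limiting path: proof of Proposition \ref{p:Y}}\label{s:Y}

We need three textbook properties of the three-dimensional Bessel process. Write $R^a$ for this process started at $a>0$.

\begin{fact}[see \cite{RY}]\label{f:bessel}
Let $F\ge0$ be measurable.
\begin{itemize}
\item[\rm(a)] Almost surely, $\log R_v/\log v\to\frac12$ as $v\to\infty$ (the Dvoretzky--Erd\H{o}s test \cite{DE} and the law of the iterated logarithm).
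\item[\rm(b)] $a\,\E[F(R^a-a)]=\int_0^a\E[F(-\Gamma^{(b)})]\d b$ (Williams' decomposition at the minimum \cite{williams}).
\item[\rm(c)] If $F$ depends only on the path up to time $t$, then
$$
a\,\E[F(R^a-a)]=\E\big[F(B)\,(a+B_t)\,\one_{\{\min_{[0,t]}B>-a\}}\big].
$$
\end{itemize}
\end{fact}

\noindent{\it The constant $c_1$.} By \eqref{first-moment}, $A_\infty(\omega)\le2\int_0^\infty\ee^{-\omega(v)}\d v$. By (a), this is almost surely finite for $\omega=-\sigma\Gamma^{(b)}$. Hence $c_1>0$.

Following a single line of descent shows that $G_v(2v)\ge\frac12$. Using this for bounded $v$ and Fact \ref{f:bramson} for large $v$, we find $c$ such that $G_v(c\log(v+2))\ge\frac12$ for all $v\ge0$. So, for large $b$, we have $G_v(\sigma b/2)\ge\frac12$ for all $v\le b^6+b$. If $T_b\le b^6$ and $\max_{[0,b]}R\le b/2$, the interval $[T_b,T_b+b]$ then contributes at least $b$ to $A_\infty(-\sigma\Gamma^{(b)})$. Thus
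$$
\E\big[\ee^{-A_\infty(-\sigma\Gamma^{(b)})}\big]
\le\ee^{-b}+\P(T_b>b^6)+\P\Big(\max_{[0,b]}R>\frac b2\Big)
\le\ee^{-b}+\frac1{b^2}+\frac{240}{b^2},
$$
by the reflection principle and by Doob's inequality with $\E[R_b^4]=15b^2$. Hence $c_1<\infty$.

\medskip
\noindent{\it Proof of (i).} By \eqref{def-Y}, a property which holds almost surely for every $-\sigma\Gamma^{(b)}$ holds almost surely for $Y$. So the bounds on $Y$ follow from (a). The measure $\sQ$ is carried by $\R_+$, and \eqref{first-moment} gives, for every $K>0$,
$$
\E\big[\sQ([0,K])\,\big|\,Y\big]\le1+2\int_0^\infty\ee^{K-Y(v)}\d v<\infty\qquad\text{a.s.}
$$

\noindent{\it Proof of (ii).} Again we may replace $Y$ by $-\sigma\Gamma^{(b)}$. At time $T_b+v$, the difference $S+\sigma\Gamma^{(b)}$ equals $S_{T_b}+\sigma b+\sigma(B'_v-R_v)$, where $B'$ is a standard Brownian motion independent of $R$. By scaling, the event $\{\limsup_n(B'_n-R_n)/\sqrt n\ge1\}$ has probability at least $\P(B'_1-R_1\ge1)>0$. If $R$ is realized as the norm of a Brownian motion in $\R^3$, this is a tail event for the increments of a Brownian motion in $\R^4$. Its probability is therefore $1$.

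\medskip
\noindent{\it Proof of (iii).} For $a\in(0,\infty]$ define a measure on paths by
$$
\W_a(F):=\int_0^a\E[F(-\sigma\Gamma^{(b)})]\d b,\qquad \W:=\W_\infty .
$$
For finite $a$, (b) says that $\W_a$ is $a$ times the law of $\sigma(R^a-a)$. View a path $\omega$ as the pair formed by $\omega|_{[0,t]}$ and $\omega(t+\cdot)-\omega(t)$, and let $H\ge0$ be a function of this pair. The Markov property of $R^a$ at time $t$ and (c) give, with $S=\sigma B$,
$$
\W_a(H)=\E\Big[\one_{\{\min_{[0,t]}B>-a\}}\,\W_{a+B_t}\big(H(S|_{[0,t]},\cdot)\big)\Big].
$$
Let $a\uparrow\infty$. By monotone convergence, $\W(H)=\E[\W(H(S|_{[0,t]},\cdot))]$. The law of $Y$ is $c_1^{-1}\ee^{-A_\infty}\W$, so
$$
\E\big[F(Y|_{[0,t]})\big]=\E\big[F(S|_{[0,t]})\,\ee^{-A_t(S)}\,h_t(S_t)\big],
$$
where $h_t(y):=c_1^{-1}\int\exp\big(-2\int_0^\infty G_{t+v}(-y-\omega(v))\d v\big)\,\W(\mathrm{d}\omega)$. The factor $h_t(S_t)$ depends only on the endpoint, and (iii) follows. \hfill$\Box$

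\section{Coupling the backward paths: proof of the convergence in Theorem \ref{t:decoration}}\label{s:coupling}

We now know that $Y_t$ and $Y|_{[0,t]}$ are both mixtures of the measures $\mu_{t,y}$. Two properties of these measures will suffice.

\begin{lemma}\label{l:swap}
Let $U$ and $U'$ be independent, with laws $\mu_{t,y}$ and $\mu_{t,y'}$. Let $\rho$ be the last time in $[0,t]$ at which they are equal. Then, for $0<r\le t$,
$$
\P\big(U|_{[0,r]}\in\cdot\,,\ \rho\ge r\big)=\P\big(U'|_{[0,r]}\in\cdot\,,\ \rho\ge r\big).
$$
\end{lemma}

\begin{proof}
Both paths start at $0$, so $\rho$ is well defined. Exchanging the two paths on $[0,\rho]$ does not change $\rho$. It is therefore enough to show that the exchange preserves the law of the pair.

Consider first two independent unweighted bridges. Read backward from time $t$, they are independent copies of one Markov process, namely Brownian motion conditioned to reach $0$ after a time $t$, started from $y$ and from $y'$. Their first meeting time is $t-\rho$. By the strong Markov property, their continuations after that time are conditionally independent with the same law. So the exchange preserves the law of the unweighted pair. It also preserves the weight $\ee^{-A_t(U)-A_t(U')}$, because $A_t$ is an integral over time.
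\end{proof}

\begin{lemma}\label{l:harris}
Let $\beta$ be the bridge in the definition of $\mu_{t,y}$. If $F$ is a bounded, measurable, non-increasing function of the path, then $\mu_{t,y}(F)\le\E[F(\beta)]$.
\end{lemma}

\begin{proof}
Harris' inequality \cite{harris} states that two bounded non-decreasing functions of finitely many independent real variables have non-negative covariance. By martingale convergence it extends to countably many variables. In L\'evy's construction, $\beta(v)=yv/t+\sum_ng_n\Delta_n(v)$, where the $g_n$ are independent Gaussian variables and the tent functions $\Delta_n$ are non-negative. So $-F(\beta)$ and $\ee^{-A_t(\beta)}$ are non-decreasing in each $g_n$, and $\E[F(\beta)\ee^{-A_t(\beta)}]\le\E[F(\beta)]\,\E[\ee^{-A_t(\beta)}]$.
\end{proof}

Fix $r>0$. For $t\ge r$, let $U$ have law $\mu_{t,y}$, and let
$$
d_t(y):=\sup_E\big|\P(U|_{[0,r]}\in E)-\P(Y|_{[0,r]}\in E)\big|
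$$
be the total variation distance between $U$ and $Y$ on $[0,r]$. We claim that
\begin{equation}\label{key}
\lim_{t\to\infty}\ \sup_{|y|\le t^{1/3}}d_t(y)=0 .
\end{equation}

Take $U$, $Y$ and $S$ independent, and let $r<T\le t$ and $|y|\le t^{1/3}$. By Proposition \ref{p:Y}(iii), we may apply Lemma \ref{l:swap} to $U$ and $Y|_{[0,t]}$ conditionally on $Y(t)$. It shows that $d_t(y)$ is at most the probability that $U$ and $Y$ do not meet during $[r,t]$. If they do not meet and $Y(t)>y$, then $U<Y$ on the whole of $[r,t]$, by continuity. Hence
\begin{align*}
d_t(y)&\le\P\big(Y(t)\le t^{1/3}\big)+\P\big(U<Y\text{ on }[r,T]\big)\\
&\le\P\big(Y(t)\le t^{1/3}\big)+\P\big(\beta<Y\text{ on }[r,T]\big),
\end{align*}
where $\beta(v):=S_v+(y-S_t)v/t$, and the second line is Lemma \ref{l:harris} applied conditionally on $Y$. The first term tends to $0$ by Proposition \ref{p:Y}(i). On $[0,T]$ we have $|\beta-S|\le T(t^{1/3}+|S_t|)/t$, a bound which is free of $y$ and tends to $0$ in probability. Therefore
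$$
\limsup_{t\to\infty}\ \sup_{|y|\le t^{1/3}}d_t(y)\le\P\big(S\le Y\text{ on }[r,T]\big).
$$
The right-hand side tends to $0$ as $T\to\infty$, by Proposition \ref{p:Y}(ii). This proves \eqref{key}.

Now let $\zeta\le r$. By Proposition \ref{p:spine}, given $X_1(t)=-y$, the path $Y_t$ has law $\mu_{t,y}$, and $\sQ(t,\zeta)$ is drawn from $Y_t|_{[0,r]}$ by the same rule as $\sQ_\zeta$ is drawn from $Y|_{[0,r]}$. Consequently,
\begin{equation}\label{TV}
\begin{split}
d_{\rm TV}\Big(&{\rm Law}\big(Y_t|_{[0,r]},\sQ(t,\zeta),X_1(t)\big),\ {\rm Law}\big(Y|_{[0,r]},\sQ_\zeta\big)\otimes{\rm Law}\big(X_1(t)\big)\Big)\\
&\le\sup_{|y|\le t^{1/3}}d_t(y)+\P\big(|X_1(t)|>t^{1/3}\big)\ \longrightarrow\ 0
\end{split}
\end{equation}
as $t\to\infty$, by \eqref{key} and Fact \ref{f:bramson}. Since $r$ is arbitrary, $(Y_t,\sQ(t,\zeta),X_1(t)-m_t)$ converges in law to $(Y,\sQ_\zeta,W)$, with $W$ independent of $(Y,\sQ_\zeta)$. As $\zeta\to\infty$, the measure $\sQ_\zeta$ increases to the locally finite measure $\sQ$, and so converges to it vaguely. The convergence in Theorem \ref{t:decoration} follows. \hfill$\Box$

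\section{Distant relatives: proof of Proposition \ref{p:distant}}\label{s:distant}

Let $t\ge\zeta>0$ and $x\in\R$, and write $D:=D_t(\zeta,K)$. By Proposition \ref{p:spine},
$$
\P(D^c\,|\,Y_t)=\exp\Big(-2\int_\zeta^t\big[G_v(K-Y_t(v))-G_v(-Y_t(v))\big]\d v\Big).
$$
Put $k(v):=K\min(v/\zeta,1)$. Using \eqref{spine}, and then the monotonicity of $G_v$ for $v\le\zeta$, we get
\begin{align*}
\P(X_1(t)\le x,\ D^c)
&=\E\Big[\one_{\{-S_t\le x\}}\,\ee^{-S_t-2\int_0^\zeta G_v(-S_v)\d v-2\int_\zeta^tG_v(K-S_v)\d v}\Big]\\
&\ge\E\Big[\one_{\{-S_t\le x\}}\,\ee^{-S_t-A_t(S-k)}\Big]\\
&=\ee^{-K}\,\E\Big[\one_{\{-S'_t\le x+K\}}\,\ee^{-S'_t-A_t(S')}\Big],
\end{align*}
where $S':=S-k$. By the Cameron--Martin formula, the law of $S'$ has density $\omega\mapsto\ee^{-(2K\omega(\zeta)+K^2)/(4\zeta)}$ with respect to the law of $S$. Reading \eqref{spine} from right to left, we obtain
$$
\P(X_1(t)\le x,\ D^c)\ge\ee^{-K}\,\E\Big[\one_{\{X_1(t)\le x+K\}}\,\ee^{-(2KY_t(\zeta)+K^2)/(4\zeta)}\Big].
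$$
Since $\ee^{-a}\ge1-\min(1,|a|)$ for real $a$, it follows that
$$
\P(X_1(t)\le x,\ D)\le G_t(x)-\ee^{-K}G_t(x+K)+\E\Big[\min\Big(1,\frac{2K|Y_t(\zeta)|+K^2}{4\zeta}\Big)\Big].
$$
Take $x=m_t+z$ and let $t\to\infty$. The first two terms converge to $w(z)-\ee^{-K}w(z+K)$. By Section \ref{s:coupling}, the expectation converges to the same expression with $Y(\zeta)$ in place of $Y_t(\zeta)$. That expression tends to $0$ as $\zeta\to\infty$, because $Y(\zeta)/\zeta\to0$ by Proposition \ref{p:Y}(i). \hfill$\Box$

\section{Proof of Theorem \ref{t:extremal}}\label{s:extremal}

The measure $\sL$ is locally finite, since $\sP$ has finitely many atoms to the left of any point and $\sQ$ is a locally finite measure on $\R_+$. Fix a continuous $f\ge0$ with compact support, and choose $L$ so that $f$ vanishes on $[L-1,\infty)$. Define
$$
\varphi(y):=1-\E\big[\ee^{-\langle f,\sQ+y\rangle}\big],\qquad
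\Lambda:=\int_\R\varphi(y)\ee^y\d y,\qquad
u_t(x):=1-\E\big[\ee^{-\langle f,\sN(t)-m_t+x\rangle}\big].
$$
The shift $(\nu,y)\mapsto\nu+y$ is continuous. So $\varphi$ is continuous; it is also bounded, and vanishes on $[L-1,\infty)$. The exponential formula for Poisson processes gives
\begin{equation}\label{laplace-L}
\E\big[\ee^{-\langle f,\sL-\log c\rangle}\big]=\ee^{-c\Lambda},\qquad c>0 .
\end{equation}

We first find the contribution of one particle started far to the right.

\begin{lemma}\label{l:one}
There is a function $\varepsilon$, with $\varepsilon(x)\to0$ as $x\to\infty$, such that whenever $x_t\to x>0$,
$$
\limsup_{t\to\infty}\big|u_t(x_t)-C\Lambda x\ee^{-x}\big|\le\varepsilon(x)\,x\ee^{-x}.
$$
\end{lemma}

\begin{proof}
Let $V_t:=X_1(t)-m_t+x_t$. By the convergence proved in Section \ref{s:coupling},
$$
\lim_{\zeta\to\infty}\lim_{t\to\infty}\Big(1-\E\big[\ee^{-\langle f,\sQ(t,\zeta)+V_t\rangle}\big]\Big)=\E[\varphi(W+x)].
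$$
The measure $\sN(t)-m_t+x_t$ consists of $\sQ(t,\zeta)+V_t$ and of the measures $\sN_i(t)+V_t$ with $t-\tau_i(t)\ge\zeta$. Fix $K>0$. The latter measures can contribute to the integral of $f$ only if $V_t\le L-1-K$, or if $V_t\le L-1$ and $D_t(\zeta,K)$ occurs. Since $|x_t-x|\le1$ for large $t$, Fact \ref{f:bramson} and Proposition \ref{p:distant} with $z=L-x$ give
$$
\limsup_{t\to\infty}\big|u_t(x_t)-\E[\varphi(W+x)]\big|\le w(L-K-x)+w(L-x)-\ee^{-K}w(L+K-x).
$$

By \eqref{tail}, $w(y-x)/(Cx\ee^{-x})\to\ee^y$ as $x\to\infty$, for every $y$. This has two consequences. First, the right-hand side above, divided by $Cx\ee^{-x}$, tends to $\ee^{L-K}$, which is as small as we wish. Second, the finite measures $\P(W+x\in\mathrm{d}y)/(Cx\ee^{-x})$ on $(-\infty,L]$ converge weakly to $\ee^y\d y$, so that $\E[\varphi(W+x)]/(Cx\ee^{-x})\to\Lambda$. Together these prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extremal}]
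Let $\Phi_t:=\ee^{-\langle f,\sN(t)-m_t\rangle}$. By the branching property at time $r$,
$$
\E[\Phi_{r+t}\,|\,\sF_r]=\prod_{j\le N(r)}(1-p_j),\qquad p_j:=u_t\big(X_j(r)+m_t-m_{r+t}\big).
$$
For fixed $r$ we have $m_t-m_{r+t}\to0$, so Lemma \ref{l:one} applies to each $p_j$ once $X_1(r)>0$. It gives
$$
\limsup_{t\to\infty}\Big|\sum_jp_j-C\Lambda Z(r)\Big|\le Z(r)\max_j\varepsilon(X_j(r)).
$$
By Fact \ref{f:LS}, this bound tends to $0$ almost surely as $r\to\infty$, and so does $\limsup_t\max_jp_j$. Since $|\prod_j(1-p_j)-\ee^{-\sum_jp_j}|\le\sum_jp_j^2$, we conclude that
\begin{equation}\label{conditional}
\lim_{r\to\infty}\limsup_{t\to\infty}\big|\E[\Phi_t\,|\,\sF_r]-\ee^{-C\Lambda Z}\big|=0\qquad\text{a.s.}
\end{equation}

Let $\alpha\ge0$ and $H:=\ee^{-\alpha Z}$. Then
$$
\big|\E[H\Phi_t]-\E[H\ee^{-C\Lambda Z}]\big|\le\E\big|H-\E[H\,|\,\sF_r]\big|+\E\big|\E[\Phi_t\,|\,\sF_r]-\ee^{-C\Lambda Z}\big|.
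$$
Let $t\to\infty$ and then $r\to\infty$. The first term vanishes by martingale convergence, and the second by \eqref{conditional} and boundedness. Taking $\sL$ independent of $Z$ and using \eqref{laplace-L}, we have shown that
$$
\lim_{t\to\infty}\E\big[\ee^{-\alpha Z-\langle f,\sN(t)-m_t\rangle}\big]
=\E\big[\ee^{-\alpha Z-C\Lambda Z}\big]
=\E\big[\ee^{-\alpha Z-\langle f,\sL-\log(CZ)\rangle}\big].
$$
This holds for all $\alpha$ and $f$. By the continuity theorem for Laplace functionals \cite{kallenberg}, $(\sN(t)-m_t,Z)$ converges in law to $(\sL-\log(CZ),Z)$. Applying the map $(\nu,z)\mapsto(\nu+\log(Cz),z)$, which is continuous for $z>0$, we find that $(\bar\sN(t),Z)$ converges in law to $(\sL,Z)$. Finally, $Z(t)-Z\to0$ almost surely. This proves Theorem \ref{t:extremal} with the decoration \eqref{def-Q}, and so also completes the proof of Theorem \ref{t:decoration}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tip}]
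By Fact \ref{f:bramson}, $\min\bar\sN(t)$ is tight as $t\to\infty$. The set of pairs $(\nu,a)$ with $\nu((-\infty,a))=0$ and $\nu(\{a\})\ge1$ is closed. Hence every subsequential limit in law of $(\bar\sN(t),\min\bar\sN(t))$ is $(\sL,\min\sL)$, and the convergence follows by continuity of the shift. Now $\min\sL=\min\sP$, and ${\bf e}:=\ee^{\min\sP}$ is a standard exponential variable. Given ${\bf e}$, the non-zero atoms of $\sP-\min\sP$ form a Poisson point measure on $\R_+$ with intensity ${\bf e}\,\ee^x\d x$.
\end{proof}

\end{document}
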